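# The Optimal Number of Non-Adaptive Group Tests under Model-Based Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In group testing with a model-based prior, the set of $k$ defectives among $n$ items belongs to a known family $\mathcal S$. We determine how many non-adaptive tests are needed, in the worst case over families with $\log_2|\mathcal S|=\beta k\log_2\frac nk$, to recover all but a fraction $\alpha$ of the defectives. The constant is explicit, is optimal among all test designs, and is obtained for every $\alpha,\beta\in(0,1)$ and every fixed finite noise channel. In the noiseless case, it is strictly smaller than the constant of Lau, Scarlett and Sun at every $(\alpha,\beta)$. It is attained by hashing items to keys of random lengths and testing the keys. We also replace their general sufficient condition for Bernoulli testing by a sharp threshold, valid for each individual family $\mathcal S$.

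## I. Introduction

Group testing goes back to Dorfman's proposal [1] to screen blood samples in pools. A pool tests positive when it contains a defective item, and one seeks to identify the defectives from few pools. When all defective sets of a given size are equally likely, the required number of tests is well understood [2].

Lau, Scarlett and Sun [3] asked how much can be saved when the defective set lies in an arbitrary known family. They proved achievability and converse bounds for approximate recovery, but these can be far apart. Here we find the exact answer in two senses: over all designs when only the size of the family is specified, and for every family when the design is Bernoulli. We first describe the model.

### A. Problem Setup

*1) Observation model.* The defective set $S\subseteq[n]$ has size $k=\Theta(n^\theta)$, where $\theta\in(0,1)$. We write $\log$ for $\log_2$ and set
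$$\ell=\log\frac nk,\qquad L=k\ell .$$
A design is a matrix $\mathsf X\in\{0,1\}^{t\times n}$. The outcome $Y_i$ is obtained by passing $\bigvee_{v\in S}X_{iv}$ through a fixed channel, independently for each test. The channel has a finite output alphabet $\mathcal Y$ and output laws $W_0\ne W_1$.

Let $\mathcal I(u)$ be the mutual information of the channel when its input is $0$ with probability $u$. In the noiseless model, $\mathcal I$ is the binary entropy $H_2$. Define
$$I_\nu(a)=e^{-(1-a)\nu}\,\mathcal I(e^{-a\nu}),\qquad J(a)=\max_{\nu>0}I_\nu(a).\tag{1}$$
Thus $I_\nu(a)$ is the information that a random test with $\nu$ defectives on average gives about a fraction $a$ of the defectives, when the others are known. The channel capacity is $J(1)$.

*2) Priors.* The set $S$ is uniform on a family $\mathcal S$ of $k$-subsets of $[n]$, which is known to the designer and the decoder.

*3) Test designs.* All designs are non-adaptive. The *Bernoulli design* with parameter $\nu$ has i.i.d. Bernoulli$(\nu/k)$ entries.

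*4) Recovery criterion.* Let $d(S,\widehat S)=\max\{|S\setminus\widehat S|,|\widehat S\setminus S|\}$. For fixed $\alpha\in(0,1)$, the error probability is $P_{\rm e}=\mathbb P[d(S,\widehat S)>\alpha k]$. We write "w.h.p." for "with probability $1-o(1)$".

### B. Related Work

*1) Information-theoretic limits of group testing.* Without prior information or noise, the optimal number of tests is $(1-\alpha+o(1))L$ [4]–[6]. Bernoulli designs need $(1+o(1))L$ tests [4], [7]. The factor $1-\alpha$ is gained in [6] by leaving some items untested. One-sided recovery is studied in [8].

*2) Group testing with prior information.* Zero-error recovery in general set systems is studied in [9]–[11]. Order-wise bounds for arbitrary priors, mainly with adaptive tests, appear in [12]. To our knowledge, the best general bounds in our setting are the following. Put
$$N_\tau(S)=|\{S'\in\mathcal S:d(S,S')=\tau\}|,\qquad N_\tau=\max_{S\in\mathcal S}N_\tau(S).$$

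**Lemma I.1** ([3, Thm. II.1, Cors. II.3 and II.4]). *In the noiseless model, the Bernoulli design with $\nu\in(0,1]$ attains $P_{\rm e}\to0$ with*
$$t=(1+o(1))\max_{\tau\ge\alpha k}\frac{\log N_\tau+2\log k}{I_\nu(\tau/k)}.\tag{2}$$
*If $\log|\mathcal S|=(\beta+o(1))L$, it therefore suffices to take*
$$t=(1+o(1))\frac{\beta L}{I_\nu(\max\{\alpha,\beta\})},\tag{3}$$
*while every design needs $t\ge(\beta-\alpha-o(1))L$.*

*3) Related techniques.* Our Bernoulli threshold has a min–max form analogous to that of Lee, Pernice, Rajaraman and Zadik [13] for planted subgraphs. Like them, we use a version of the planting argument [14]. Our design uses Slepian–Wolf random binning [15] with a candidate list known only to the decoder, as in [16]. It includes the deletion method of [6] as a special case. The last step of our converse uses Newman's sampling argument [17] and high-probability soft covering [18].

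### C. Contributions

- *The optimal constant for cardinality-bounded priors.* Our main result, Theorem II.2, gives a design that strictly improves on (3) for all $\alpha$ and $\beta$, together with a matching converse for all designs.
- *The Bernoulli threshold for every family.* Theorem II.1 sharpens (2) to a condition that is necessary as well as sufficient. The saving can be an arbitrarily large factor.

Both results allow any channel as above. They are information-theoretic, and our decoders are not computationally efficient. We do not determine the best design for each individual family.

## II. Theoretical Bounds for Model-Based Priors

### A. General Achievability and Converse Bounds

We begin with the Bernoulli design. With the convention $\log0=-\infty$, define
$$\phi_S(\tau)=\log N_\tau(S)-tI_\nu(\tau/k),\qquad \Gamma_S=\max_{\tau\le\alpha k}\phi_S(\tau)-\max_{\tau>\alpha k}\phi_S(\tau),$$
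and
$$T_S(\alpha)=\min_{\sigma\le\alpha k:\,N_\sigma(S)>0}\ \max_{\tau>\alpha k}\ \frac{[\log N_\tau(S)-\log N_\sigma(S)]_+}{I_\nu(\tau/k)-I_\nu(\sigma/k)}.$$

**Theorem II.1.** *Fix $\nu>0$ and $0<\epsilon<\min\{\alpha,1-\alpha\}$, and let $t=O(L)$. For every family $\mathcal S$, the optimal decoder for the Bernoulli design satisfies*
$$\mathbb P[\Gamma_S\le-\epsilon L]-o(1)\le P_{\rm e}\le\mathbb P[\Gamma_S<\epsilon L]+o(1).\tag{4}$$
*Consequently,*
$$\mathbb P[T_S(\alpha+\epsilon)\ge t+\epsilon L]-o(1)\le P_{\rm e}\le\mathbb P[T_S(\alpha-\epsilon)>t-\epsilon L]+o(1).\tag{5}$$

*Proof.* See Appendix A. ∎

Up to lower-order terms, (2) results from choosing $\sigma=0$ and maximizing over $S$. That choice asks the true set alone to outweigh all distant sets in the posterior. It is enough for the nearby sets to do so collectively.

### B. Cardinality-Bounded Structure

We now allow arbitrary designs. Define
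$$a^*(\alpha,\beta)=\max\left\{\frac{\beta}{1-\alpha},\ \frac{\alpha}{1-e^{-\alpha/\beta}}\right\}$$
and
$$c^*(\alpha,\beta)=\begin{cases}\dfrac{\beta}{J(a^*(\alpha,\beta))}&\text{if }\alpha+\beta<1,\\[3mm]\dfrac{1-\alpha}{J(1)}&\text{if }\alpha+\beta\ge1.\end{cases}\tag{6}$$
Since $e^{-\alpha/(1-\alpha)}<1-\alpha$, we have $a^*<1$ when $\alpha+\beta<1$, and $a^*=1$ when $\alpha+\beta=1$. The function $J$ is continuous and strictly increasing (Lemma A.1), so $c^*$ is continuous.

**Theorem II.2.** *Fix $\alpha,\beta\in(0,1)$.*

*(i) If $c>c^*(\alpha,\beta)$, there is a random design with at most $cL$ tests, not depending on $\mathcal S$, with the following property. For every family with $\log|\mathcal S|\le(\beta+o(1))L$, some decoder has error probability $o(1)$, uniformly over $S\in\mathcal S$.*

*(ii) If $0<c<c^*(\alpha,\beta)$, there are $\delta>0$ and families with $|\mathcal S|=(1-o(1))2^{\beta L}$ such that, for large $n$, every design with at most $cL$ tests and every decoder have $P_{\rm e}\ge\delta$. The design may depend on $\mathcal S$.*

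*Proof.* See Appendices B and C. ∎

Because $a^*>\max\{\alpha,\beta\}$, the constant $c^*$ is strictly below that of (3) when $\alpha+\beta<1$, even after optimizing $\nu$. The same holds when $\alpha+\beta\ge1$, since then $1-\alpha\le\beta$. Some noiseless values of $t/L$, rounded to two decimals, are as follows.

| $(\alpha,\beta)$ | Converse in [3] | Optimal constant $c^*$ | Achievability in [3] |
|---|---|---|---|
| $(0.1,0.1)$ | 0 | 0.37 | 0.52 |
| $(0.3,0.3)$ | 0 | 0.50 | 0.70 |
| $(0.1,0.5)$ | 0.40 | 0.75 | 0.81 |
| $(0.5,0.5)$ | 0 | 0.50 | 0.81 |

The converse in [3] applies to every family, whereas $c^*$ describes the hardest ones. In the noiseless model, these need strictly more than $\log|\mathcal S|$ tests if $\alpha+\beta<1$. If $\alpha+\beta\ge1$, they are as hard as having no prior information.

The difficulty is that defectives which the decoder can already infer still occupy tests. Our design replaces each item by a shortened key, so that substantial uncertainty must be spread over many keys, and is then cheaper to resolve. The price is that some items cannot be reconstructed from their keys. The two terms in $a^*$ correspond to two ways of limiting this loss: deleting a fraction $\alpha$ of the items, or drawing key lengths from a truncated exponential distribution.

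A change of design is necessary, since (3) is tight for Bernoulli testing.

**Corollary II.3.** *If $c<\beta/I_\nu(\max\{\alpha,\beta\})$, there are families with $\log|\mathcal S|=(\beta+o(1))L$ for which the Bernoulli design with $\lfloor cL\rfloor$ tests has $P_{\rm e}\to1$ under every decoder.*

*Proof.* See Appendix D. ∎

### C. Imbalanced Structure

We illustrate Theorem II.1 on an example from [3]. Fix $\gamma,\chi\in(0,1)$. Let $\mathcal S$ consist of the sets having $\gamma k$ elements in a block of size $\Theta(k(n/k)^\chi)$ and $(1-\gamma)k$ elements outside it. Here $\beta=1-\gamma+\gamma\chi$.

**Corollary II.4.** *For this family, the Bernoulli design with $\lfloor cL\rfloor$ tests and optimal decoding has $P_{\rm e}\to0$ if $c>c_{\rm B}$, and $P_{\rm e}\to1$ if $c<c_{\rm B}$, where*
$$c_{\rm B}=\begin{cases}\max\left\{\dfrac{\beta}{I_\nu(1)},\dfrac{1-\gamma}{I_\nu(1-\gamma)}\right\}&\text{if }\alpha<1-\gamma,\\[3mm]\min\left\{\dfrac{\beta}{I_\nu(1)},\dfrac{\gamma\chi}{I_\nu(1)-I_\nu(1-\gamma)}\right\}&\text{if }\alpha>1-\gamma.\end{cases}$$

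*Proof.* See Appendix D. ∎

In the first case, this shows that [3, Cor. II.8] is tight and that its numerical side condition can be dropped. In the second case, $c_{\rm B}\to0$ as $\chi\to0$, while (2) asks for at least $(1-\gamma)L$ tests.

## Appendix A: Proof of Theorem II.1 (General Bounds)

### A-I. Preliminaries

**Lemma A.1.** *The function $I_\nu$ is continuous, concave and strictly increasing, with $I_\nu(0)=0$. For $a\in(0,1]$, the maximum defining $J(a)$ is attained, and $J$ is continuous and strictly increasing.*

*Proof.* Let $f(u)=D_{\rm KL}(W_1\|uW_0+(1-u)W_1)$. Differentiation gives $\mathcal I(u)-u\mathcal I'(u)=f(u)$, and hence
$$I_\nu'(a)=\nu e^{-\nu}f(u)/u\quad\text{at }u=e^{-a\nu}.$$
The function $f$ is convex, vanishes at $0$, and is positive for $u>0$. So $f(u)/u$ is positive and non-decreasing in $u$, which proves the claims about $I_\nu$.

Moreover, $I_\nu(a)\le H_2(e^{-a\nu})$, which tends to zero as $\nu\to0$ or $\nu\to\infty$, locally uniformly in $a\in(0,1]$. The claims about $J$ follow. ∎

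The next lemma is a weighted form of the information density estimates in [4]. Consider independent columns of length $t=O(L)$, where column $v$ has i.i.d. entries that equal zero with probability $e^{-\nu\omega(v)}$. Extend the weights $\omega$ additively to sets.

For a set $K'$ of columns, let $\Lambda_{K'}$ be the law of the outcome vector when $K'$ is defective. Let the true set $K$ satisfy $|K|\le k$ and $\omega(K)=1+o(1)$. For $U\subseteq K$, let $P_U$ be the law of $\mathbf Y$ given only the columns in $U$.

**Lemma A.2.** *Fix $\delta>0$. W.h.p., simultaneously for all $U\subseteq K$ with $s=\omega(K\setminus U)\ge\delta$,*
$$\frac{P_U(\mathbf Y)}{\Lambda_K(\mathbf Y)}=2^{-tI_\nu(s)+o(L)}.\tag{7}$$
*Furthermore, if $K'\cap K=U$ and $\omega(K')=\omega(K)$, then*
$$\mathbb E[\Lambda_{K'}(\mathbf Y)\mid\mathsf X_K,\mathbf Y]=P_U(\mathbf Y).\tag{8}$$

*Proof.* The quantity $\log(\Lambda_K(\mathbf Y)/P_U(\mathbf Y))$ is a sum of $t$ i.i.d. terms with mean $e^{-\nu\omega(U)}\mathcal I(e^{-\nu s})=I_\nu(s)+o(1)$. The terms are uniformly bounded, because $e^{-\nu s}$ is bounded away from $0$ and $1$. By Hoeffding's inequality, a deviation of $L\ell^{-1/3}$ has probability $\exp(-\Omega(k\ell^{1/3}))$. A union bound over at most $2^k$ sets $U$ gives (7).

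For (8), the OR of the columns in $K'\setminus U$ is independent of $(\mathsf X_K,\mathbf Y)$, and has the same law as the OR of those in $K\setminus U$. ∎

### A-II. The posterior distance

The Bernoulli design corresponds to $\omega(v)=-\nu^{-1}\ln(1-\nu/k)$. Let
$$R_\tau=\sum_{S'\in\mathcal S:\,d(S,S')=\tau}\frac{\Lambda_{S'}(\mathbf Y)}{\Lambda_S(\mathbf Y)},\qquad R=\sum_\tau R_\tau .$$
The posterior mass at distance $\tau$ from $S$ is $R_\tau/R$. We claim that for each fixed $\eta>0$, w.h.p.,
$$R_\tau\le2^{\phi_S(\tau)+\eta L}\quad\text{and}\quad R\ge2^{\phi_S(\tau)-\eta L}\qquad\text{for all }\tau.\tag{9}$$
Take $\delta$ small in terms of $\eta$.

*Upper bound.* For $\tau\ge\delta k$, apply (7), (8) and Markov's inequality conditionally on $(S,\mathsf X_S,\mathbf Y)$. For $\tau<\delta k$, apply Markov's inequality to $\mathbb E[R_\tau\mid S]\le N_\tau(S)\le2^{\phi_S(\tau)+tI_\nu(\delta)}$.

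*Lower bound.* For $\tau<\delta k$, it suffices to note that $R\ge1$ and
$$\phi_S(\tau)\le\log\binom k\tau+\log\binom n\tau\le\delta L+O(k).$$

For larger $\tau$, let $\mathcal S_U=\{S'\in\mathcal S:S'\supseteq U\}$, and let $M_U$ be the average of $\Lambda_{S'}$ over $\mathcal S_U$. This is the law of $\mathbf Y$ given $\mathsf X$ and the event $U\subseteq S$. The law $P_U$ is determined by $U$ and $\mathsf X$, so
$$\mathbb P\big[U\subseteq S,\ M_U(\mathbf Y)<4^{-k}P_U(\mathbf Y)\big]\le4^{-k}\,\mathbb P[U\subseteq S].$$
The right side sums over all $U$ to $2^{-k}$. Thus, w.h.p., $M_U(\mathbf Y)\ge4^{-k}P_U(\mathbf Y)$ for every $U\subseteq S$.

By pigeonholing, some $U\subseteq S$ of size $k-\tau$ has $|\mathcal S_U|\ge2^{-k}N_\tau(S)$. For this $U$, (7) gives
$$R\ge|\mathcal S_U|\frac{M_U(\mathbf Y)}{\Lambda_S(\mathbf Y)}\ge8^{-k}\,2^{\phi_S(\tau)-o(L)}.$$
Since $k=o(L)$, this proves (9).

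### A-III. Completion of the proof

Take $\eta=\epsilon/3$. If (9) holds and $\Gamma_S\ge\epsilon L$, the posterior mass at distances above $\alpha k$ is at most $k2^{-\epsilon L/3}$. Outputting a sample from the posterior gives the upper bound in (4).

For the lower bound, consider any deterministic decoder. We may assume $|\widehat S|\le2k$, as larger outputs always fail. Given $(\mathsf X,\mathbf Y)$, the set $\widehat S\cap S$ has at most $4^k$ possible values. Hence, w.h.p., its actual value $U$ has posterior probability at least $8^{-k}$.

If decoding succeeds, then $|U|\ge(1-\alpha)k$, so every $S'\in\mathcal S_U$ is within distance $\alpha k$ of $S$. But if (9) holds and $\Gamma_S\le-\epsilon L$, the posterior mass within that distance is at most $k2^{-\epsilon L/3}<8^{-k}$. This proves (4).

Finally, if $t\ge T_S(\alpha-\epsilon)+\epsilon L$, the minimizing $\sigma$ shows that $\Gamma_S\ge\epsilon L\,(I_\nu(\alpha)-I_\nu(\alpha-\epsilon))$. If $T_S(\alpha+\epsilon)\ge t+\epsilon L$, then every $\sigma\le\alpha k$ with $N_\sigma(S)>0$ has some $\tau>(\alpha+\epsilon)k$ with
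$$\phi_S(\tau)-\phi_S(\sigma)\ge\epsilon L\,(I_\nu(\alpha+\epsilon)-I_\nu(\alpha)).$$
Applying (4) with a smaller constant gives (5). ∎

## Appendix B: Proof of Theorem II.2(i) (Achievability)

### B-I. Choice of test design

Choose $\alpha_0<\alpha$ with $c^*(\alpha_0,\beta)<c$. Consider two laws for a *depth* $D\in[0,1]$.

- **Deletion.** Let $D=0$ with probability $\alpha_0$, and $D=1$ otherwise. Set $(\mu,\lambda)=(\alpha_0,0)$.
- **Exponential.** Let $D=\min\{E,1\}$, where $E$ is exponential with rate $\alpha_0/\beta$. Set $(\mu,\lambda)=(0,\alpha_0/\beta)$.

Both laws satisfy $\mu+\lambda\beta=\alpha_0$ and
$$\mathbb P[D<x]\le\mu+\lambda\,\mathbb E\min\{D,x\}\qquad\text{for all }x\in[0,1].\tag{10}$$
Their means are $1-\alpha_0$ and $\frac\beta{\alpha_0}(1-e^{-\alpha_0/\beta})$. If $\alpha_0+\beta<1$, use the law with the smaller mean. Otherwise use deletion.

Put $r=\mathbb ED$ and $a=\min\{1,\beta/r\}$. In both cases, $c^*(\alpha_0,\beta)=ra/J(a)$. Choose $\nu$ with $I_\nu(a)=J(a)$, and let $t_1=\lceil raL/J(a)\rceil$. Concavity for $s\le a$ and monotonicity for $s>a$ give
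$$t_1I_\nu(s)\ge L\min\{rs,\beta\}\qquad\text{for all }s\in[0,1].\tag{11}$$

The design is built as follows, with all random choices independent.

1. Put each item in a uniformly random one of $\lceil L\rceil$ buckets.
2. Give each bucket $b$ a depth $D_b$, and let $\rho_b=\lceil D_b\ell\rceil$.
3. Give each item in bucket $b$ a uniform string of $\rho_b$ bits. The item's *key* is the pair (bucket, string).
4. Give each possible key of bucket $b$ the weight $\omega=\rho_b/(rL)$, and a column of $t_1$ i.i.d. entries that equal zero with probability $e^{-\nu\omega}$. Each item uses the column of its key.
5. Append $t_2=\lfloor cL\rfloor-t_1=\Theta(L)$ tests, each including every item independently with probability $1/k$.

Fix $S\in\mathcal S$. All estimates below are uniform in $S$. By the Chernoff bound, w.h.p. every bucket has at most $n/k=2^\ell$ items. The expected number of defectives sharing a bucket with another defective is at most $k/\ell$, so w.h.p. there are $o(k)$ of them. Condition on a bucket assignment with both properties.

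Let $K$ be the set of keys of $S$. The law of large numbers gives $\omega(K)=1+o(1)$ w.h.p.

### B-II. List decoding the keys

For this step, condition also on the depths and strings. The *profile* of a set of keys records how many of them lie in each bucket. There are at most $\binom{\lceil L\rceil+k}{k}=2^{o(L)}$ profiles.

Consider the distinct key sets $K'$ of members of $\mathcal S$ that have the same profile as $K$. They all satisfy $\omega(K')=\omega(K)$. For $U\subseteq K$ and $s=\omega(K\setminus U)$, at most
$$\min\{2^{rsL},|\mathcal S|\}$$
of them have $K'\cap K=U$, since the strings of $K'\setminus U$ have $rsL$ bits in total.

Fix $\delta>0$ and condition on $(\mathsf X_K,\mathbf Y)$ satisfying (7), where $\mathbf Y$ denotes the first $t_1$ outcomes. If $s\ge\delta$, then (8) and Markov's inequality show that each such $K'$ has $\Lambda_{K'}(\mathbf Y)\ge\Lambda_K(\mathbf Y)$ with probability at most $2^{-t_1I_\nu(s)+o(L)}$. By (11), the expected number for which this happens is $2^{o(L)}$, even after summing over $U$. The candidates with $s<\delta$ number at most $2^{k+\delta L}$.

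Let $\delta\to0$ slowly. Then, w.h.p., $K$ is among the $2^{o(L)}$ most likely candidates with its profile. Keeping that many candidates for every profile gives a list of size $2^{o(L)}$ that contains $K$ w.h.p.

### B-III. From keys to items

We now use the randomness of the depths and strings. Let $b_1<\dots<b_{k_0}$ be the buckets containing exactly one defective, so that $k_0=k-o(k)$. Write $v_j$ for the defective in $b_j$, and $D_j$ for the depth of $b_j$. Suppose for now that the decoder knows $K$ and these buckets.

Let $\mathcal V_0$ consist of the members of $\mathcal S$ having exactly one element in each $b_j$. For $j=1,\dots,k_0$, the decoder computes:

- the fraction $p_j(v)$ of the sets in $\mathcal V_{j-1}$ that contain $v$, for each item $v$ in $b_j$;
- the set $C_j$ of the $\lceil\ell\rceil$ items with largest $p_j$ among those sharing the key of $v_j$, or all such items if there are fewer;
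- the family $\mathcal V_j$ of sets in $\mathcal V_{j-1}$ whose element in $b_j$ shares the key of $v_j$.

Every $\mathcal V_j$ contains $S$. Put $C=\bigcup_jC_j$.

**Lemma B.1.** *W.h.p., $|S\setminus C|\le\alpha_0k+o(k)$.*

*Proof.* Let $\mathcal F_j$ be generated by the depths and strings of $b_1,\dots,b_j$. The quantity
$$x_j=\min\left\{1,\ \frac1\ell\log\frac1{p_j(v_j)}\right\}$$
is $\mathcal F_{j-1}$-measurable. Any other item of $b_j$ shares the key of $v_j$ with probability at most $2^{-\ell D_j}$, so
$$\mathbb E\left[\frac{|\mathcal V_j|}{|\mathcal V_{j-1}|}\,\middle|\,\mathcal F_{j-1},D_j\right]\le p_j(v_j)+2^{-\ell D_j}\le2^{1-\ell\min\{D_j,x_j\}}.$$
Therefore $|\mathcal V_j|\,2^{-j+\ell\sum_{i\le j}\min\{D_i,x_i\}}$ is a supermartingale with initial value at most $|\mathcal S|$. As $|\mathcal V_{k_0}|\ge1$, Markov's inequality gives, w.h.p.,
$$\sum_j\min\{D_j,x_j\}\le\frac{\log|\mathcal S|+2k}{\ell}\le\beta k+o(k).$$

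By (10), the bounded variables $\mathbf 1\{D_j<x_j\}-\mu-\lambda\min\{D_j,x_j\}$ have non-positive means given $\mathcal F_{j-1}$. Azuma's inequality then yields, w.h.p.,
$$|\{j:D_j<x_j\}|\le(\mu+\lambda\beta)k+o(k)=\alpha_0k+o(k).$$

It remains to handle indices with $D_j\ge x_j$. The number of items in $b_j$ with $p_j(v)\ge p_j(v_j)$ is at most $\min\{1/p_j(v_j),2^\ell\}=2^{\ell x_j}$. Given $\mathcal F_{j-1}$ and $D_j\ge x_j$, the expected number of these, other than $v_j$, that share the key of $v_j$ is at most one. Hence $v_j\notin C_j$ has conditional probability at most $1/\ell$. W.h.p., such indices contribute only $o(k)$ further losses. ∎

### B-IV. Selecting an estimate

Let $\eta=(\alpha-\alpha_0)/2$. The decoder runs the preceding procedure for every listed key set and each of the at most $2^k$ subsets of its buckets, discarding runs that are not well defined. It then lists all subsets of size $\lceil(1-\alpha+\eta)k\rceil$ of the resulting sets $C$.

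Since $|C|\le k\lceil\ell\rceil$, this list $\mathcal L$ has size $2^{o(L)}$. By Lemma B.1, it contains a subset of $S$ w.h.p. It is independent of the last $t_2$ tests.

Pick $y_0$ with $W_0(y_0)\ne W_1(y_0)$. For $U\in\mathcal L$, average
$$\mathbf 1\{\text{test }i\text{ meets }U\}\,\big(\mathbf 1\{Y_i=y_0\}-W_1(y_0)\big)$$
over the last $t_2$ tests. The mean of this average is
$$\big(W_0(y_0)-W_1(y_0)\big)\left(1-\tfrac1k\right)^k\left(1-\left(1-\tfrac1k\right)^{|U\setminus S|}\right).$$
It is zero if $U\subseteq S$, and bounded away from zero if $|U\setminus S|\ge\eta k$. By Hoeffding's inequality, w.h.p. all $2^{o(L)}$ averages are within $o(1)$ of their means.

Output the set $\widehat S\in\mathcal L$ whose average is smallest in absolute value. W.h.p., $|\widehat S\setminus S|<\eta k$, and so $|S\setminus\widehat S|\le\alpha k$. ∎

## Appendix C: Proof of Theorem II.2(ii) (Converse)

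We consider a finite collection of priors in which different defectives carry different amounts of uncertainty. For any design with too few tests, one of these priors has two properties: decoding fails, and the tests reveal fewer than $\beta L$ bits. The second property allows us to thin the prior to $2^{\beta L}$ sets without helping the decoder.

### C-I. An extremal inequality

The following lemma produces the two terms in $a^*$. For $a\in(0,1]$, call a random variable $\zeta\in[0,1]$ *feasible* if it takes at most three values, its largest value has probability at least $a$, and $\mathbb E\zeta\le a$.

**Lemma C.1.** *Let $0<\alpha<a\le1$, and let $Q:[0,1]\to[0,1]$ be non-increasing. If $\mathbb EQ(\zeta)\ge1-\alpha$ for all feasible $\zeta$, then $Q(1)\ge1-\alpha/a$ and*
$$\int_0^1\frac{dz}{Q(z)}\le\max\left\{\frac1{1-\alpha},\ \frac a\alpha\ln\frac a{a-\alpha}\right\}.$$

*Proof.* Constant choices of $\zeta$ show that $Q\ge1-\alpha$ on $[0,a]$. Define $\varphi_0(0)=0$ and $\varphi_0(s)=Q(a(1-s))-(1-\alpha)$ for $s\in(0,1]$. Let $\varphi$ be the greatest convex minorant of $\varphi_0$. Equivalently, $\varphi(s)$ is the infimum of $\mathbb E\varphi_0(\xi)$ over variables $\xi\in[0,1]$ with mean $s$ and at most two values. Then $0\le\varphi(s)\le\alpha s$.

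We claim that, for $s\in(0,1]$,
$$Q(a(1-s))\ge1-\alpha+\varphi(s),\qquad Q(a+(1-a)s)\ge1-\alpha-\frac{1-a}a\varphi(s).\tag{12}$$
The first inequality is immediate. For the second, take $\xi$ as above. Put mass $a$ at $a+(1-a)s$, and mass $(1-a)\mathbb P[\xi=s']$ at $a(1-s')$ for each nonzero value $s'$ of $\xi$. This measure has total mass at most one and barycenter $a$, so its normalization is feasible. Hence
$$a\big(Q(a+(1-a)s)-(1-\alpha)\big)+(1-a)\,\mathbb E\varphi_0(\xi)\ge0.$$
Taking the infimum over $\xi$ proves (12). Setting $s=1$ gives the bound on $Q(1)$.

Splitting the integral at $a$ and using (12), we obtain $\int_0^1dz/Q(z)\le\int_0^1F(\varphi(s))\,ds$, where
$$F(v)=\frac a{1-\alpha+v}+\frac{1-a}{1-\alpha-\frac{1-a}av}$$
is convex on $[0,\alpha]$.

On $[0,1)$, write $\varphi(s)=\int(s-s_0)_+\,d\varphi'(s_0)$, including an atom $\varphi'(0+)$ at zero. Since $\int(1-s_0)\,d\varphi'(s_0)=\varphi(1-)\le\alpha$, the function $\varphi$ is a mixture of the zero function and the functions $\alpha(s-s_0)_+/(1-s_0)$. Composing $F$ with one of the latter and integrating gives
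$$s_0F(0)+(1-s_0)\int_0^1F(\alpha s)\,ds .$$
Jensen's inequality therefore bounds $\int_0^1F(\varphi(s))\,ds$ by the larger of $F(0)=1/(1-\alpha)$ and
$$\int_0^1F(\alpha s)\,ds=\int_0^1\frac{dz}{1-\alpha z/a}=\frac a\alpha\ln\frac a{a-\alpha}.\qquad\blacksquare$$

### C-II. Choice of parameters and a discrete consequence

Since $c<c^*(\alpha,\beta)$, we can choose a rational $a\in(0,1]$, $\alpha_1>\alpha$ and $\beta_1<\beta$ such that
$$cJ(a)<\beta_1,\qquad a>a^*(\alpha_1,\beta_1).\tag{13}$$
If $\alpha+\beta<1$, take $a$ slightly above $a^*(\alpha,\beta)$ and use continuity. Otherwise take $a=1$, $\beta_1\in(cJ(1),1-\alpha)$ and $\alpha_1\in(\alpha,1-\beta_1)$.

The second inequality in (13) implies $a>\alpha_1$, and makes the left side of the next display less than one. We may thus fix an integer $m$ with
$$\max\left\{\frac{\beta_1}{a(1-\alpha_1)},\ \frac{\beta_1}{\alpha_1}\ln\frac a{a-\alpha_1}\right\}<1+\frac1m\ln\left(1-\frac{\alpha_1}a\right).\tag{14}$$
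Fix also an integer $G$ such that $A=aG$ is an integer and $2/G<\min\{\beta-\beta_1,\alpha_1-\alpha,\alpha\}$.

For $x\in\{0,\dots,m\}^G$, write $\bar x=\frac1{Gm}\sum_jx_j$. Let $u^y$ be the vector whose first $A$ coordinates equal $y$ and whose other coordinates vanish. Given a function $g$ on these vectors, define its normalized increments by
$$q_j(x)=Gm\,\big(g(x)-g(x-\mathbf e_j)\big)\quad\text{if }x_j\ge1,\qquad q_j(x)=1\quad\text{if }x_j=0,$$
and put $\operatorname{err}(x)=\frac1G\sum_j(1-q_j(x))$.

**Lemma C.2.** *There is $\epsilon>0$, depending only on the constants above, with the following property. Suppose that $g$ is symmetric, $g(0)=0$, $g(u^m)\le\beta_1$, and each $q_j$ takes values in $[0,1]$ and is non-increasing in every coordinate. Then some $x$ satisfies*
$$\bar x>\beta,\qquad g(x)\le\beta-\epsilon,\qquad\operatorname{err}(x)\ge\alpha+\epsilon.\tag{15}$$

*Proof.* Let $r_y=g(u^y)/a$, $Q_0=1$, and $Q_y=m(r_y-r_{y-1})$ for $y\ge1$. Then $Q_y$ is the average of the $A$ normalized increments on a path from $u^{y-1}$ to $u^y$. Hence $q_1(u^y)\le Q_y\le q_1(u^{y-1})$, and $Q_y$ is non-increasing in $y$.

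Call $x$ *admissible* if its largest value occurs at least $A$ times. For admissible $x$,
$$q_j(x)\le Q_{x_j},\qquad g(x)\le\frac1G\sum_jr_{x_j}.\tag{16}$$
The first bound holds because $x$ dominates a permutation of $u^{x_j}$ whose $j$-th coordinate is $x_j$. For the second, build $x$ one level $y$ at a time, always raising the same $A$ maximal coordinates first. Their normalized increments at level $y$ sum to at most $AQ_y$. Each further increment at that level is at most $Q_y$, by the first bound.

For $z\in[0,1]$, let $y(z)=\max\{y:r_y\le z\beta_1/a\}$ and $Q(z)=Q_{y(z)}$. Note that $y(1)=m$. Suppose that $Q$ satisfies the hypothesis of Lemma C.1 with $\alpha_1$ in place of $\alpha$. Then $Q_m\ge1-\alpha_1/a$, and
$$\frac{\beta_1}a\int_0^1\frac{dz}{Q(z)}\ge\sum_{y=0}^{m-1}\frac{r_{y+1}-r_y}{Q_y}=\frac1m\sum_{y=0}^{m-1}\frac{Q_{y+1}}{Q_y}\ge1+\frac{\ln Q_m}m,$$
where the last step uses $v\ge1+\ln v$. Together with Lemma C.1, this contradicts (14).

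So some feasible $\zeta$ has $\mathbb E[1-Q_{y(\zeta)}]>\alpha_1$. It also has $\mathbb Er_{y(\zeta)}\le\beta_1$. Round the probabilities of the lower values of $y(\zeta)$ down to multiples of $1/G$, and move the excess, which is at most $2/G$, to the largest value. The result is the empirical law of an admissible $x$ with
$$\frac1G\sum_jr_{x_j}\le\beta_1+\frac2G<\beta,\qquad\frac1G\sum_j(1-Q_{x_j})\ge\alpha_1-\frac2G>\alpha.$$
If $\bar x>\beta$, then (16) completes the proof.

Otherwise, the inequality $r_y\le(y-1+Q_y)/m$ and (16) give $g(x)\le\bar x-\alpha/m$. Raise coordinates one unit at a time until the new vector $x'$ first has $\bar x'>\beta$. This cannot decrease $\operatorname{err}$. Since all $q_j\le1$,
$$g(x')\le\bar x'-\frac\alpha m\le\beta+\frac1{Gm}-\frac\alpha m\le\beta-\frac\alpha{2m}.\qquad\blacksquare$$

### C-III. A random ensemble of priors

Let $w=\lfloor\ell/m\rfloor$, $\kappa=\lfloor k/G\rfloor$ and $k'=G\kappa$, so that $k'mw=(1-o(1))L$. Call the first $n'=n-k$ items *ordinary* and the others *spare*.

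Take $k'$ *slots*, divided into $G$ groups of size $\kappa$. Slot $i$ has a table $\pi_i:(\{0,1\}^w)^m\to[n']$ with i.i.d. uniform entries, and an independent uniform address $Z_i=(Z_{i,1},\dots,Z_{i,m})$. Different slots are independent. The items $v_i=\pi_i(Z_i)$ are then i.i.d. uniform on $[n']$. Let $S$ be the set of these items, completed to size $k$ with the lowest-numbered spare items.

Write $Z^{j,y}$ for the collection of $y$-th address symbols in group $j$. For $x\in\{0,\dots,m\}^G$, let the side information $\Sigma_x$ consist of $x$, all tables, and all $Z^{j,y}$ with $y>x_j$. Each value of $\Sigma_x$ defines a prior on $S$.

Now fix any design with $t=\lfloor cL\rfloor$ tests. All estimates in this subsection are uniform over designs.

Call a test *large* if it contains more than $(n/k)\ell^2$ ordinary items. Call an ordinary item *heavy* if it belongs to more than $\ell^4$ tests that are not large. There are at most $cn/\ell$ heavy items. Form $\mathsf X^\circ$ by zeroing the large rows and the heavy and spare columns, and let $\mathbf Y^\circ$ be its outcome vector. Let $V=V(S)$ record the heavy and spare defectives and the noiseless outcomes of the large tests.

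We give the decoder the observation $O=(\mathbf Y^\circ,V)$. This can only help, since the true outcomes can be simulated from $O$. Indeed, $V$ determines the channel input of each test that is large or contains a heavy or spare defective. Every other test has the same input under $\mathsf X$ and $\mathsf X^\circ$.

Each $v_i$ is heavy with probability $O(1/\ell)$. The spare defectives are determined by their number. Each large test has input $0$ with probability $e^{-\Omega(\ell^2)}$. It follows that
$$H(V)=O(k)=o(L).\tag{17}$$

**Lemma C.3.** *For each design, there is $x$ with $\bar x>\beta$ such that:*

*(a) every decoder based on $(O,\Sigma_x)$ has $P_{\rm e}\ge\epsilon-o(1)$;*

*(b) w.h.p., $P(O\mid S)\le2^{(\beta-\epsilon/2)L}\,P(O\mid\Sigma_x)$.*

*Proof.* We apply Lemma C.2 to
$$g(x)=\frac{I(Z;O\mid\Sigma_x)}{k'mw}.$$
This function is symmetric and vanishes at $0$. For $x_j\ge1$, the chain rule gives
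$$q_j(x)=1-\frac{H(Z^{j,x_j}\mid O,\Sigma_x)}{\kappa w}=1-\frac{H(Z^{j,1}\mid O,\Sigma_x)}{\kappa w}.\tag{18}$$
For the second equality, swap positions $1$ and $x_j$ in both the addresses and the table arguments of group $j$. This preserves the joint law, leaves $O$ unchanged, and transforms $\Sigma_x$ bijectively. The last expression in (18) is also correct for $x_j=0$. It lies in $[0,1]$ and is non-increasing in $x$, because increasing $x$ removes side information.

Next, $\Sigma_{u^m}$ reveals the items in $(1-a)k'$ slots. Consider a test of $\mathsf X^\circ$ containing a fraction $p$ of the ordinary items. Its outcome entropy given $\Sigma_{u^m}$ is at most its entropy given only whether it contains a revealed item. Its mutual information with $Z$ given $\Sigma_{u^m}$ is therefore at most
$$(1-p)^{(1-a)k'}\,\mathcal I\big((1-p)^{ak'}\big)\le J(a).$$
As the channel is memoryless, we may sum this bound over the tests. With (17) and (13), we get $g(u^m)\le cJ(a)+o(1)\le\beta_1$. Lemma C.2 now supplies $x$ satisfying (15).

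*Proof of (a).* We may assume that the decoder is deterministic and $|\widehat S|\le2k$. Let $n_i$ be the number of entries of table $\pi_i$ that lie in $\widehat S$. Conditioning on whether $v_i\in\widehat S$ gives
$$H(Z_{i,1}\mid O,\Sigma_x)\le1+w\,\mathbb P[v_i\notin\widehat S]+\mathbb E\log(1+n_i).$$
The tables have at most $n$ entries in total, so the largest multiplicity of an item has expectation $O(\log n)$. Thus $\mathbb E\sum_in_i=O(k\log n)$, and Jensen's inequality gives $\sum_i\mathbb E\log(1+n_i)=O(k\log\log n)=o(kw)$.

Summing over slots and using (18), we find
$$k'\operatorname{err}(x)\le\sum_i\mathbb P[v_i\notin\widehat S]+o(k)\le\alpha k+kP_{\rm e}+o(k).$$
The last step uses that the expected number of repetitions among the $v_i$ is $O(k^2/n)=o(k)$. Part (a) follows from (15).

*Proof of (b).* Let $d_H$ denote Hamming distance, and define a smoothed version of the law of $\mathbf Y^\circ$ by
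$$\widetilde P(\mathbf y\mid\Sigma_x)=\sum_{\mathbf y'}\mathbb P[\mathbf Y^\circ=\mathbf y'\mid\Sigma_x]\;n^{-d_H(\mathbf y,\mathbf y')}.$$
It dominates the true law pointwise, and its total mass is at most $(1+|\mathcal Y|/n)^t=1+o(1)$. Set
$$\Phi=\log\frac{P(\mathbf Y^\circ\mid S)}{\widetilde P(\mathbf Y^\circ\mid\Sigma_x)}.$$
By (15), $\mathbb E\Phi\le I(Z;\mathbf Y^\circ\mid\Sigma_x)\le(\beta-\epsilon)L$.

Represent the noise in each test by a pair of symbols drawn from $W_0$ and $W_1$. Then $\Phi$ is a function of $k'+t$ independent variables, namely the pairs $(\pi_i,Z_i)$ and the noise pairs. Changing one of them alters the inputs and outputs of at most $2\ell^4$ tests. The old and new laws of $\mathbf Y^\circ$ given $\Sigma_x$ can also be coupled to differ in at most $2\ell^4$ positions, by using the same hidden symbols and noise. Hence $\Phi$ changes by $O(\ell^4\log n)$.

The Efron–Stein inequality gives $\operatorname{Var}\Phi=O(L\ell^{10})=o(L^2)$. So $\Phi\le(\beta-\epsilon+o(1))L$ w.h.p.

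Finally, w.h.p.,
$$P(O\mid\Sigma_x)\ge n^{-1}\,\widetilde P(\mathbf Y^\circ\mid\Sigma_x)\,P_V(V),$$
because the right side has total mass $O(1/n)$. By (17) and Markov's inequality, $P_V(V)\ge2^{-o(L)}$ w.h.p. Since $P(O\mid S)=P(\mathbf Y^\circ\mid S)$, part (b) follows. ∎

### C-IV. One family that is hard for all designs

Let $\mathcal E=\{x:\bar x>\beta\}$, a nonempty set that does not depend on $n$, and put $\delta=\epsilon/(8|\mathcal E|)$. Construct $n^3$ independent *blocks*. For block $h$, draw $x$ uniformly from $\mathcal E$, draw a copy $\Sigma^h$ of $\Sigma_x$, and then draw
$$M=\lfloor2^{\beta L}/n^3\rfloor$$
independent sets from the law of $S$ given $\Sigma^h$. We first let the defective set be a uniformly chosen one of these $n^3M$ draws, and tell the decoder its block.

*Averaging over blocks.* Given a design $\mathsf X$ and a value $\Sigma$ of the side information, call $(S,o)$ *typical* if $P(o\mid S)\le2^{(\beta-\epsilon/2)L}P(o\mid\Sigma)$. Define
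$$\psi_{\mathsf X}(\Sigma)=\min_{\widehat S(\cdot)}\ \mathbb P\big[(S,O)\text{ is typical and }d(S,\widehat S(O))>\alpha k\ \big|\ \Sigma\big].$$
Lemma C.3 gives $\mathbb E\psi_{\mathsf X}(\Sigma^h)\ge4\delta$ for every design and all large $n$. There are at most $2^{n^2}$ designs. By Hoeffding's inequality, w.h.p.,
$$\frac1{n^3}\sum_h\psi_{\mathsf X}(\Sigma^h)\ge3\delta\qquad\text{for all }\mathsf X.\tag{19}$$

*Sampling within blocks.* Fix $\Sigma=\Sigma^h$, a design, an observation $o$ with $P(o\mid\Sigma)>0$, and a set $\widehat S$. The variable
$$f(S)=\frac{P(o\mid S)}{P(o\mid\Sigma)}\,\mathbf 1\{(S,o)\text{ is typical and }d(S,\widehat S)>\alpha k\}$$
lies in $[0,2^{(\beta-\epsilon/2)L}]$ and has mean at most one. By the Chernoff bound, its average over the $M$ draws falls more than $\delta$ below its mean with probability at most
$$\exp\left(-\tfrac12\delta^2M\,2^{-(\beta-\epsilon/2)L}\right)=\exp\big(-2^{\Omega(L)}\big).$$
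There are only $2^{O(n^2)}$ choices of $(h,\mathsf X,o,\widehat S)$, so w.h.p. no such deviation occurs.

Multiply these bounds by $P(o\mid\Sigma^h)$ and sum over $o$, taking $\widehat S=\widehat S(o)$. Every decoder then has error probability at least $\psi_{\mathsf X}(\Sigma^h)-\delta$ on block $h$. By (19), every design and decoder have overall error probability at least $2\delta$.

*Removing repetitions.* Consider two draws from a block with parameter $x$, and condition on the addresses and items of the first. Independently for each slot in group $j$, the second draw repeats the address with probability $2^{-wx_j}$, and otherwise produces a fresh uniform ordinary item. The two sets therefore coincide with probability at most
$$\prod_{j=1}^G\left(2^{-wx_j}+\frac k{n'}\right)^\kappa\le3^k\,2^{-\bar xk'mw}=2^{-(\bar x-o(1))L}.$$
For draws from different blocks, the probability is at most $(k/n')^{k'}=2^{-(1-o(1))L}$.

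There are at most $2^{\beta L}$ draws, and $\min_{x\in\mathcal E}\bar x>\beta$. So, w.h.p., only an $o(1)$ fraction of the draws are repeated.

Fix a realization with all of these properties, and let $\mathcal S$ be its family of distinct sets. Then $|\mathcal S|=(1-o(1))2^{\beta L}$, and the uniform law on $\mathcal S$ is within $o(1)$ in total variation of the law of a uniform draw. Hence $P_{\rm e}\ge\delta$ for all deterministic designs and decoders. Randomized ones are mixtures of these, and designs with fewer tests can be padded with empty tests. ∎

## Appendix D: Proofs of Corollaries II.3 and II.4

**Corollary II.3.** Choose $a\in(\max\{\alpha,\beta\},1)$ with $cI_\nu(a)<\beta$. Let each member of $\mathcal S$ consist of $k-\lfloor ak\rfloor$ fixed items and any $\lfloor ak\rfloor$ items from a disjoint block of size $\lceil k(n/k)^{\beta/a}\rceil$. Then $\log|\mathcal S|=\beta L+O(k)$. For $\tau\le ak$, we have $\phi_S(\tau)=Lf(\tau/k)+O(k)$, where
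$$f(s)=\beta s/a-cI_\nu(s).$$
The function $f$ is convex, with $f(0)=0<f(a)$. Thus $f\le(\alpha/a)f(a)$ on $[0,\alpha]$. It follows that $\Gamma_S\le-\Omega(L)$, and (4) applies. ∎

**Corollary II.4.** The number of ways to exchange $\tau_1$ items inside the block and $\tau_2$ outside it is $2^{(\chi\tau_1+\tau_2)\ell+O(k)}$. Hence $\phi_S(\tau)=Lf(\tau/k)+O(k)$, where
$$f(s)=\min\{s,1-\gamma\}+\chi\,(s-1+\gamma)_+-cI_\nu(s).$$
This function is convex on $[0,1-\gamma]$ and on $[1-\gamma,1]$. Consider its values at the three points $0$, $1-\gamma$ and $1$. If the largest is attained only at points below $\alpha$, convexity gives $\Gamma_S\ge\Omega(L)$. If it is attained only at points above $\alpha$, then $\Gamma_S\le-\Omega(L)$.

For $\alpha<1-\gamma$, we therefore compare $f(0)$ with $\max\{f(1-\gamma),f(1)\}$. For $\alpha>1-\gamma$, we compare $\max\{f(0),f(1-\gamma)\}$ with $f(1)$. Solving for $c$ and applying (4) gives the stated thresholds. ∎
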